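\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cInd}{cInd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\tl}{\tilde{\boldsymbol\lambda}}
\newcommand{\tJ}{\tilde{\mathcal J}}
\newcommand{\bv}{\mathbf v}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

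\title{Reducibility for epipelagic representations of classical groups\\ by a direct calculation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a symplectic or odd special orthogonal group over a non-Archimedean local field of odd residual characteristic, and let $\pi$ be an epipelagic representation of $G$. Tam found the supercuspidal representations $\tilde\pi$ for which $\tilde\pi|\det|\times\pi$ induces reducibly, and hence the endoscopic lift of $\pi$. We give a short proof of this reducibility theorem that uses neither the theory of covering types nor Hecke algebras. We evaluate the standard intertwining operator on two vectors and find that a $2\times2$ determinant vanishes. The calculation identifies the quadratic character in the symplectic case as a discriminant character, and corrects a sign in the printed formula for it.
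\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The local Langlands correspondence attaches to a supercuspidal representation $\pi$ of a $p$-adic classical group a representation of a general linear group, its {\bf endoscopic lift}. By the work of M{\oe}glin \cite{Moe}, the lift can be read off from the points at which certain parabolically induced representations reduce. Tam \cite{Tam} carried this out for the epipelagic representations of Reeder and Yu \cite{RY}, for every odd $p$. The purpose of this paper is to give a simpler proof of the main theorem, Theorem 1.1, of \cite{Tam}.

\subsubsection*{The methodology}

Let $F$ be a non-Archimedean local field of odd residual characteristic. Let $V$ be an $F$-space of dimension $N\geq2$ with a non-degenerate $\epsilon$-symmetric form $h$. We take $G=\mathrm{Sp}(V)$ if $\epsilon=-1$, and $G=\mathrm{SO}(V)$ with $N$ odd if $\epsilon=1$.

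An epipelagic representation $\pi=\cInd_{\mathcal J}^G\lambda$ is built from a skew endomorphism $\beta=\oplus_{i\in I}\beta_i$ of $V=\oplus_{i\in I}V_i$ and from signs $\lambda(\omega_i)$; the definitions are in Section \ref{sec:epi}. In the orthogonal case one index $o\in I$ has $\beta_o=0$. For $i\neq o$, the algebra $E_i=F[\beta_i]$ is a field, of residue degree $f_i$ and of even ramification index $e$ independent of $i$. It gives a subgroup $\tJ_i=E_i^\times(1+\fP^1)$ of $\GL(V_i)$ and a character $\psi_{2\beta_i}$ of $1+\fP^1$.

For a unitary supercuspidal representation $\tilde\pi$ of a general linear group, let $I(s,\tilde\pi,\pi)$ be the normalized parabolic induction of $\tilde\pi|\det|^s\times\pi$ to a larger group of the same type as $G$. For $s>0$ the standard intertwining operator on it is a convergent integral and is non-zero. We prove reducibility by finding a non-zero vector in its kernel.

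\subsubsection*{The main result}

Put $\hat I=I\smallsetminus\{o\}$ if $G$ is orthogonal and $\hat I=I\sqcup\{o\}$ if $G$ is symplectic. For $i\ne o$, let $\varpi_i$ be any skew uniformizer of $E_i$, for instance $\beta_i^{-1}$. Let $\mathfrak n_z(\varpi_i)$ be the normalized Gauss sum (\ref{eq:gauss}), which is denoted by $\mathfrak n_z(\varpi_i,\beta,\psi,h)$ in \cite{Tam}.

\begin{thm}[Tam]\label{thm:main}
For $i\in \hat I\smallsetminus\{o\}$, let $\tilde\pi_i=\cInd_{\tJ_i}^{\GL(V_i)}\tl_i$, where
\begin{equation}\label{eq:type}
\tl_i|_{1+\fP^1}=\psi_{2\beta_i},\qquad
\tl_i|_{\bmu_{E_i}}=\leg{\cdot}{\bmu_{E_i}}^{(\epsilon-1)/2},\qquad
\tl_i(\varpi_i)=\tl_i(-2)\,\lambda(\omega_i)\,\mathfrak n_z(\varpi_i).
\end{equation}
If $G$ is symplectic, let $\tilde\pi_o$ be the character of $F^\times$ given by the Hilbert symbol
\begin{equation}\label{eq:char}
\tilde\pi_o=\bigl(\,\cdot\,,(-1)^{N/2}\det\beta\bigr)_F .
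\end{equation}
Then $I(1,\tilde\pi_i,\pi)$ is reducible for every $i\in\hat I$.
\end{thm}

The field $F$ may have any characteristic, and the extensions $E_i/F$ may be wild or inseparable.

\begin{rmk}[Comparison with the printed statement]\label{rmk:sign}
The formulas in \cite[Th 1.1]{Tam} are written for the case where all $f_i=1$. For general $f_i$, formula (\ref{eq:type}) is that of \cite[Prop 7.2]{Tam}. The character (\ref{eq:char}) is trivial on $1+\mathfrak p$, and since $(\varpi,-\varpi)_F=1$ it satisfies
$$\tilde\pi_o|_{\bmu_F}=\leg{\cdot}{\bmu_F}^{\sum_i f_i},\qquad
\tilde\pi_o(\varpi)=\prod_{i\in I}\leg{(-1)^{f_i(e/2-1)}\varpi^{f_i}\det\beta_i}{\bmu_F}.$$
The sign $(-1)^{e/2-1}$ is missing from \cite[Th 1.1]{Tam}. When all $f_i=1$, this changes the character exactly when $4\mid e$, $\#I$ is odd and $-1$ is not a square in $F$.

The sign is necessary. Let $F$ have characteristic $0$, and let $s_{\tilde\pi}\geq0$ be the reducibility point of a self-dual supercuspidal representation $\tilde\pi$ of $\GL_{n_{\tilde\pi}}(F)$. M{\oe}glin's theory gives $\sum_{\tilde\pi}\lfloor s_{\tilde\pi}^2\rfloor n_{\tilde\pi}=N+1$ for symplectic $G$ (see \cite{Moe} and \cite[Introduction]{LS}). The representations in Theorem \ref{thm:main} exhaust this sum, so no other quadratic character gives reducibility at $s=1$. For simple supercuspidals, (\ref{eq:char}) agrees with the result of Oi \cite{Oi2} quoted in \cite[Sec 8.1.4]{Tam}.
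\end{rmk}

\subsubsection*{Further details}

The proof in \cite{Tam} constructs a covering type \cite{BK2,Ste} and passes to modules over its Hecke algebra. It then uses the presentation of that algebra \cite{MS}, the theory of Hecke algebras of finite reductive groups, and the eigenvalue criterion of \cite{BB}. We replace all of these steps by one lemma of linear algebra (Lemma \ref{lem:support}) and a $2\times2$ determinant (Proposition \ref{prop:criterion}). Apart from textbook facts, the proof quotes only the convergence of the intertwining integral and the classical properties of quadratic Gauss sums and Weil indices.

For $i\neq o$, the determinant is found from a homogeneity relation and two short integrals. For $i=o$, it is found from a single Weil index, for all epipelagic $\pi$ at once and without coordinates.

\subsubsection*{Related literature}

The closest works are \cite{Tam} and those whose method it extends, notably \cite{BHS1,BT}. Blondel, Henniart and Stevens \cite{BHS2} treated simple supercuspidals of symplectic groups by the same method. Simple supercuspidals were also treated by Oi \cite{Oi1,Oi2} using character identities, and by Adrian and Kaplan \cite{Adr,AK} using gamma factors.

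Several of our ingredients come from earlier work. Our group $\mathcal K$ is modelled on the cover in \cite{Tam}. Steps 1 and 3 of Section \ref{sec:nonnull} correspond to the calculations of the Hecke algebra coefficients $b_y$ and $b_z$ in \cite{BT,Tam}, where the quadratic form of Section \ref{sec:gauss} appears. Shahidi and Goldberg--Shahidi \cite{Sha,GS} wrote the intertwining operator as an integral of matrix coefficients like (\ref{eq:kernel}), in order to study its pole at $s=0$. The use of two test vectors imitates Casselman's calculation with Iwahori-fixed vectors \cite{Cas}. Lemma \ref{lem:multone} is a standard intertwining argument, \emph{cf.} \cite{BK1,RY}.

\subsection{Notations and conventions}

We write $\mathfrak o$, $\mathfrak p=\varpi\mathfrak o$ and $\mathbb F$ for the ring of integers of $F$, its maximal ideal and its residue field. The additive character $\psi$ of $F$ is trivial on $\mathfrak p$ but not on $\mathfrak o$. For a finite extension $E/F$, let $\bmu_E$ be the group of roots of unity of order prime to $p$ in $E$. Its quadratic character $\leg{\cdot}{\bmu_E}$ is also viewed as a character of $\mathfrak o_E^\times$.

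Algebraic groups are identified with their groups of $F$-points. The adjoint of a linear map $X$ is $X^*$, and $X$ is {\bf skew} if $X^*=-X$. Traces and determinants are taken over $F$. Inner products are linear in the first variable.

\section{Epipelagic representations}\label{sec:epi}

\subsection{Norms and strata}

We describe lattice sequences by norms. Fix an even integer $e>0$ and normalize the valuation by $\val\varpi=e$. A {\bf norm} on an $F$-space $V$ is a function $\nu:V\to\mathbb R\cup\{\infty\}$, finite outside $0$, such that $\nu(ax)=\val a+\nu(x)$ and $\nu(x+y)\geq\min(\nu(x),\nu(y))$. Put
$$V_{\geq r}=\{x:\nu(x)\geq r\},\qquad \gr V=\bigoplus_rV_{\geq r}/V_{>r}.$$
Every norm is diagonal in some basis, so $\gr V$ is free of rank $\dim V$ over $\gr F=\mathbb F[\varpi^{\pm1}]$. Subspaces carry the restricted norm. For a map $X$ between normed spaces put $\nu(X)=\min_{x\neq 0}(\nu(Xx)-\nu(x))$. We write $\fP^r$ for the lattice of maps with $\nu(X)\geq r$, the source and target being clear from the context.

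A norm is {\bf self-dual} if $\val h(x,y)\geq\nu(x)+\nu(y)$ and the induced form on $\gr V$ is non-degenerate. For such norms, $\nu(X^*)=\nu(X)$. When the values of $\nu$ lie in one coset of $\mathbb Z$, the annihilator of $\fP^r$ under $(X,X')\mapsto\psi(\tr XX')$ is $\fP^{1-r}$. Each $b\in\fP^{-1}$ then defines a character $\psi_b(1+X)=\psi(\tr bX)$ of $1+\fP^1$, trivial on $1+\fP^2$.

The following restates \cite[Def 5.3]{Tam} for our groups.

\begin{dfn}\label{def:stratum}
An {\bf epipelagic stratum} consists of a self-dual norm $\nu$ on $V$ with values in one coset of $\mathbb Z$, a skew $\beta\in\End(V)$, and an orthogonal decomposition $V=\oplus_{j\in I}V_j$ which splits both $\nu$ and $\beta=\oplus_j\beta_j$. They are subject to three conditions.
\begin{enumerate}[(a)]
\item There is an index $o\in I$ if and only if $G$ is orthogonal. In that case $\dim V_o=1$ and $\beta_o=0$.
\item For $j\neq o$, the algebra $E_j=F[\beta_j]$ is a field of degree $\dim V_j$, with ramification index $e$ and uniformizer $\beta_j^{-1}$. Moreover $\nu(ax)=\val a+\nu(x)$ for $a\in E_j$ and $x\in V_j$.
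\item For $j\neq o$, the class of $\varpi\beta_j^e$ generates the residue field $\mathbb E_j$ of $E_j$. These classes have distinct minimal polynomials over $\mathbb F$.
\end{enumerate}
\end{dfn}

Put $q_j=\#\mathbb E_j$ and $E_o=F$. Since $e$ is even, the involution $*$ of $E_j$ is trivial on $\mathbb E_j$, and hence on $\bmu_{E_j}$. By a {\bf module} we mean a graded $\gr F$-module with an operator of degree $-1$. On $\gr V$ this operator is induced by $\beta$.

\begin{lem}\label{lem:schur}
\begin{enumerate}[(i)]
\item The modules $\gr V_j$ are simple, and no two are isomorphic, even after a shift of degree. Every homogeneous endomorphism of the module $\gr V$ is induced by an element of $\prod_jE_j$.
\item The values of $\nu$ lie in $\mathbb Z$ if $G$ is orthogonal, and in $\frac12+\mathbb Z$ if $G$ is symplectic.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The graded field $\gr E_j$ is generated over $\gr F$ by $\beta_j$, and $\gr V_j$ has rank one over it. The minimal polynomial of $\varpi\beta^e$ distinguishes the summands.

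(ii) By self-duality the coset is $\mathbb Z$ or $\frac12+\mathbb Z$. If $x$ spans $V_o$, then $2\nu(x)=\val h(x,x)$ is even. Suppose that $G$ is symplectic and that $x\in V_j$ has norm $0$. For $a,b\in\bmu_{E_j}$ we have $h(ax,bx)=h(bx,ax)=-h(ax,bx)$. So the form vanishes on the degree $0$ part $\mathbb E_jx$ of $\gr V_j$, contrary to self-duality.
\end{proof}

\begin{rmk}
For readers who start from \cite{RY}, we check that every stable functional comes from such a stratum. This is not used below. Take the self-dual norm of the given point of the building \cite{Lem}, and scale $\nu$ and $\val$ so that the least positive value of $\nu$ on $\mathrm{Lie}(G)$ is $1$. Represent the functional by a skew $\beta\in\fP^{-1}$.

A non-zero totally isotropic submodule of $\gr V\otimes\overline{\mathbb F}$ would give a non-trivial cocharacter along which the functional has a limit, contrary to stability. So this module is an orthogonal sum of simple modules. No two of them are isomorphic, since otherwise the graph of some isomorphism would be totally isotropic. A summand not killed by $\beta$ has rank $e$, where $e$ now denotes the order of $1$ in $\mathbb R/\val F^\times$. On it $\beta^e$ is a non-zero scalar, hence self-adjoint, so $e$ is even. A summand killed by $\beta$ is an anisotropic line, with degrees in $\frac12\val F^\times$. There are at most two such summands, so there is none if $G$ is symplectic and, by parity, one if $G$ is orthogonal.

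Compare a summand of rank $e$ with that line, or with any summand if $G$ is symplectic. The differences of their degrees are values of $\nu$ on $\mathrm{Lie}(G)$, and they form a coset of $\mathbb Z+\val F^\times$. This coset avoids the interval $(0,1)$, so it is $\mathbb Z$. Thus $\val\varpi=e$, the values of $\nu$ lie in one coset of $\mathbb Z$, and $\varpi\beta^e$ has distinct eigenvalues on distinct summands. Hensel's lemma in $\mathfrak o[\varpi\beta^e]$ now gives the decomposition $V=\oplus_j V_j$, with $\dim V_j=ef_j$ for a Galois orbit of $f_j$ non-zero eigenvalues. An eigenvalue of $\beta_j$ generates an extension of ramification index at least $e$ and residue degree at least $f_j$. This gives (b) and (c).
\end{rmk}

\subsection{Inducing types}

Put $G_{0+}=G\cap(1+\fP^1)$. For $j\neq o$, let $\omega_j\in G$ act by $-1$ on $V_j$ and by $1$ on the other summands. Let $\mathcal J$ be generated by $G_{0+}$ and the $\omega_j$, and let $\lambda$ be a character of $\mathcal J$ extending $\psi_\beta$. Then $\pi=\cInd_{\mathcal J}^G\lambda$ is the {\bf epipelagic} representation attached to these data.

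For $i\neq o$, the group $\tJ_i=E_i^\times(1+\fP^1)\subset\GL(V_i)$ is the semidirect product of $\langle\varpi_i\rangle\times\bmu_{E_i}$ and $1+\fP^1$, and it fixes $\psi_{2\beta_i}$. Hence (\ref{eq:type}) defines a character of $\tJ_i$. Note that $\tl_i(-2)$ is a sign, determined by the first two formulas there. The representations $\pi$ and $\tilde\pi_i$ are irreducible and supercuspidal, as is well known and as also follows from the next proof by the usual intertwining criterion.

\begin{lem}\label{lem:multone}
The $(G_{0+},\psi_\beta)$-eigenspace of $\pi$ is the line of functions supported on $\mathcal J$. The $(1+\fP^1,\psi_{2\beta_i})$-eigenspace of $\tilde\pi_i$ is the line of functions supported on $\tJ_i$.
\end{lem}
\begin{proof}
Let $g$ lie in the support of an eigenvector in $\pi$. Then $\psi_\beta(k)=\psi_\beta(gkg^{-1})$ whenever both sides are defined. Taking for $k$ the Cayley transform of $X$, we get $\psi(\tr(\beta-g^{-1}\beta g)X)=1$ for all skew $X\in\fP^1\cap g^{-1}\fP^1g$. The same holds for self-adjoint $X$, since the trace is then $0$. By duality $\beta-g^{-1}\beta g\in\fP^0+g^{-1}\fP^0g$, and so $g\beta-\beta g\in\fP^r$, where $r=\nu(g)$.

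By Lemma \ref{lem:schur}(i), $g\in a+\fP^{r+1}$ for some $a=(a_j)\in\prod_jE_j$ with $\nu(a)=r$. Since $\nu(a^*a)=2r$ and $g^*g=1$, we have $r=0$ and $a_j\equiv\pm1$ for all $j$. In the orthogonal case $\det g=1$ gives $a_o\equiv1$. Hence $g\in\mathcal J$. For $\tilde\pi_i$, the same argument with $k=1+X$ gives $g\in a+\fP^{r+1}=a(1+\fP^1)$ with $a\in E_i^\times$.
\end{proof}

\subsection{A quadratic Gauss sum}\label{sec:gauss}

Fix $i\neq o$. Let $\mathfrak X=\fP^0/\fP^1$, formed in $\Hom(V,V_i)$. It is an $\mathbb E_i$-space of dimension $N$ and contains the projection $\mathbf 1_i:V\to V_i$. Put $\mathfrak W_z=\mathfrak X/\mathbb E_i\mathbf 1_i$. For a skew uniformizer $a$ of $E_i$, define
\begin{equation}\label{eq:gauss}
\mathbf q_a(X)=\tr\bigl(a(X\beta-\beta_iX)X^*\bigr)\bmod\mathfrak p,\qquad
\mathfrak n_z(a)=q_i^{-(N-1)/2}\sum_{X\in\mathfrak W_z}\psi(\mathbf q_a(X)).
\end{equation}
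This is the Gauss sum of \cite[Sec 7.4.2]{Tam}, where $-X^*$ is written ${}^\alpha X$.

\begin{lem}\label{lem:gauss}
The form $\mathbf q_a$ descends to a non-degenerate form on $\mathfrak W_z$. For $\zeta\in\bmu_{E_i}$ we have
$$\mathfrak n_z(\zeta a)=\leg{\zeta}{\bmu_{E_i}}^{N-1}\mathfrak n_z(a),\qquad \mathfrak n_z(a)^2=\leg{-1}{\bmu_{E_i}}^{N-1}.$$
\end{lem}
\begin{proof}
The form $b(X,X')=\tr(a(X\beta-\beta_iX)X'^*)$ on $\mathfrak X$ is symmetric, as one sees by taking adjoints inside the trace. Its radical consists of the $X$ with $X\beta-\beta_iX\in\fP^0$, so it is $\mathbb E_i\mathbf 1_i$ by Lemma \ref{lem:schur}(i). Since $b(\zeta X,X')=b(X,\zeta X')$, there is a non-degenerate $\mathbb E_i$-quadratic form $\mathbf q'$ on $\mathfrak W_z$ with $\mathbf q_{\zeta a}=\tr_{\mathbb E_i/\mathbb F}(\zeta\mathbf q')$ for all $\zeta$. Diagonalizing $\mathbf q'$ writes $\mathfrak n_z$ as a product of $N-1$ normalized quadratic Gauss sums of $\mathbb E_i$, for which the two identities are classical.
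\end{proof}

Since $N-1\equiv(\epsilon-1)/2\bmod2$, the lemma and (\ref{eq:type}) give
\begin{equation}\label{eq:alla}
\tl_i(a)=\tl_i(-2)\lambda(\omega_i)\,\mathfrak n_z(a)\qquad\text{for all }a\in\varpi_i\bmu_{E_i}.
\end{equation}
They also show that $\tl_i$ is unitary and that $\tl_i(\varpi_i)^2=\tl_i(-1)$. Checking on $\varpi_i$, on $\bmu_{E_i}$ and on $1+\fP^1$, we obtain
\begin{equation}\label{eq:selfdual}
\tl_i(Y^*)=\tl_i(Y)^{-1}\qquad\text{for all }Y\in\tJ_i.
\end{equation}

\section{Reducibility}\label{sec:red}

\subsection{The larger classical group}

Fix $i\in\hat I$. We define a normed space $L$ with a form $h_L$, a sign $\eta$ and a shift $\delta$.
\begin{itemize}
\item If $i\neq o$, put $(L,h_L,\nu)=(V_i,h,\nu)$, $\eta=1$ and $\delta=0$.
\item If $i=o$, so that $G$ is symplectic, put $L=F$, $h_L(a,b)=ab$, $\nu=\val$, $\eta=-1$ and $\delta=\frac12$. Put also $V_o=0$, $\beta_o=0$, $\tJ_o=F^\times$ and $\tl_o=\tilde\pi_o$. Then (\ref{eq:selfdual}) still holds.
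\end{itemize}
Let $W=L_-\oplus V\oplus L_+$, where $L_\pm$ are copies of $L$, with the form and the norm
\begin{align*}
h\bigl((a,x,b),(a',x',b')\bigr)&=h_L(a,b')+h(x,x')+\epsilon h_L(a',b),\\
\nu(a,x,b)&=\min\{\nu(a)+\delta,\ \nu(x),\ \nu(b)-\delta\}.
\end{align*}
This norm is self-dual. By Lemma \ref{lem:schur}(ii) its values lie in one coset of $\mathbb Z$.

Let $\mathcal G$ be the connected isometry group of $W$, let $P=MU$ be the stabilizer of $L_-$, and let $\bar U$ be opposite to $U$. The elements of $M$ are $m(a,g)=\diag(a,g,a^{*-1})$ with $a\in\GL(L)$ and $g\in G$. Put
$$u(X,Y)=\begin{pmatrix}1&X&Y\\&1&-X^*\\&&1\end{pmatrix},\qquad w=\begin{pmatrix}&&\eta\\&1&\\1&&\end{pmatrix}.$$
Then $U$ consists of the $u(X,Y)$ with $Y+\eta Y^*+XX^*=0$. We have $w\in\mathcal G$, because $\dim L$ is even in the orthogonal case, and $w^2=m(\eta,1)$. In the coordinates $X$ and $S=Y+\frac12XX^*=-\eta S^*$, a Haar measure on $U$ is $dX\,dS$. So the modular character of $P$ is
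$$\Delta(m(a,g))=|\det a|^{2\rho},\qquad 2\rho=N+\dim L-\epsilon.$$
If $u=u(X,Y)$ with $Y$ invertible, block elimination gives
\begin{equation}\label{eq:bruhat}
wu\in U\,m(u)\,\bar u,\qquad\text{where}\quad m(u)=m\bigl(Y^{*-1},\,1+X^*Y^{-1}X\bigr)
\end{equation}
and $\bar u$ is the element of $\bar U$ with last row $(Y^{-1},Y^{-1}X,1)$.

The skew endomorphism $B=\diag(\beta_i,\beta,\beta_i)$ makes $\gr W$ a module. It also defines the character $\theta=\psi_B$ of
$$K=\mathcal G\cap(1+\fP^1)=(K\cap U)(K\cap M)(K\cap\bar U).$$
This character is trivial on the two outer factors and equals $\psi_{2\beta_i}\times\psi_\beta$ on $K\cap M$. The element $w$ normalizes the pair $(K\cap M,\theta)$. Define two compact open subgroups of $U$ by
$$U_1=w^{-1}(K\cap\bar U)w,\qquad U_2=\{u\in U\cap\fP^0:\ u\text{ induces a module endomorphism of }\gr W\}.$$
The group $U_2$ contains $K\cap U$ and normalizes $(K,\theta)$. Hence $\theta$ extends, trivially on $U_2$, to a character of
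$$\mathcal K=U_2K=U_2(K\cap M)(K\cap\bar U).$$

\subsection{Supports of eigenfunctions}

Call a totally isotropic subspace $D\subset W$ of dimension $\dim L$ {\bf good} if $\gr D$ is a submodule of $\gr W$.

\begin{lem}\label{lem:support}
Let $\phi$ be a function on $\mathcal G$ with $\phi(ugk)=\theta(k)\phi(g)$ for $u\in U$ and $k\in K$.
\begin{enumerate}[(i)]
\item If $\phi(g)\neq0$, then $g^{-1}L_-$ is good.
\item For $u\in U\cap\fP^0$, the space $uL_+$ is good if and only if $u\in U_2$.
\item The function $\phi$ is supported on $P\mathcal K\cup Pw\mathcal K$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Put $D=g^{-1}L_-$. The hypothesis implies that $\theta$ is trivial on $K\cap g^{-1}Ug$. Take $x\in D$ and $y\in D^\perp$ with $\nu(x)+\nu(y)\geq1$, and put
$$Tz=h(y,z)\,x-\epsilon h(x,z)\,y.$$
The map $T$ is skew, lies in $\fP^1$, and moves each term of the flag $W\supset D^\perp\supset D\supset0$ into the next. Hence $1+T+\frac12T^2\in K\cap g^{-1}Ug$, and
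$$1=\psi(\tr BT)=\psi\bigl(2h(y,Bx)\bigr).$$
Replacing $x$ by its $\mathfrak o$-multiples, we get $h(y,Bx)\in\mathfrak p$. After scaling by powers of $\varpi$, this says that $B(\gr D)$ is orthogonal to $\gr(D^\perp)$. The orthogonal complement of $\gr(D^\perp)$ contains $\gr D$ and has the same rank, so it equals $\gr D$. Thus $D$ is good.

(ii) For $u=u(X,Y)$, the space $\gr(uL_+)$ is the graph of the map induced by $(Y,-X^*)$ on $\gr L_+$. It is a submodule exactly when $Y$ and $X^*$ induce module maps, and then so does $X$.

(iii) By (i), it suffices to show that every good $D$ lies in the $\mathcal K$-orbit of $L_-$ or of $L_+=w^{-1}L_-$. For $j\neq i$, the isotypic component $\gr V_j$ of $\gr W$ is simple and non-degenerate, so it meets $\gr D$ trivially. Hence $\gr D$ lies in the isotypic component $\gr(L_-\oplus V_i\oplus L_+)$, and by its rank it is simple.

Suppose that the projection $\gr D\to\gr L_+$ is non-zero. It is then bijective, so $D$ is the graph of a map $L_+\to L_-\oplus V$ in $\fP^0$. Since $D$ is totally isotropic, $D=uL_+$ with $u\in U\cap\fP^0$, and $u\in U_2$ by (ii).

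Otherwise $\gr D\subset\gr(L_-\oplus V_i)$. Its image in $\gr V_i$ is a totally isotropic submodule, hence zero, so $\gr D=\gr L_-$. Then $D$ is the graph of a map $L_-\to V\oplus L_+$ in $\fP^1$, and $D=\bar uL_-$ with $\bar u\in K\cap\bar U$.
\end{proof}

\subsection{The intertwining operator on two vectors}

Let $\sigma=\tilde\pi_i\times\pi$, a unitary supercuspidal representation of $M$, and let $\sigma_s=\tilde\pi_i|\det|^s\times\pi$. By Lemma \ref{lem:multone}, the $(K\cap M,\theta)$-eigenspace of $\sigma$ is spanned by a unit vector $\bv$, and
$$\langle\sigma(m(a,g))\bv,\bv\rangle=\tl_i(a)\lambda(g).$$
Here and below, $\tl_i$ and $\lambda$ are extended by zero outside $\tJ_i$ and $\mathcal J$.

The space $I(s,\tilde\pi_i,\pi)$ consists of the smooth functions with $\phi(umg)=\Delta^{1/2}(m)\sigma_s(m)\phi(g)$. Let $s>0$. Since $\sigma$ is tempered, the integral
$$A\phi(g)=\int_U\phi(w^{-1}ug)\,du$$
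converges absolutely when paired with any vector of $\sigma$ \cite[Prop IV.2.1]{Wal}. It defines a $\mathcal G$-map to the representation induced from the character twist $\sigma_s$ conjugated by $w$, that is, from $m\mapsto\sigma_s(w^{-1}mw)$.

For $u=u(X,Y)$ with $Y$ invertible, put
\begin{equation}\label{eq:kernel}
\kappa(u)=\Delta^{1/2}(m(u))\,\langle\sigma_{-s}(m(u))\bv,\bv\rangle=|\det Y|^{s-\rho}\,\tl_i(Y)\,\lambda(1+X^*Y^{-1}X),
\end{equation}
where the second equality uses (\ref{eq:selfdual}). For a compact open set $\Omega\subset U$, put $Z(\Omega)=\int_\Omega\kappa(u)\,du$, and let $1_\Omega$ be its indicator function.

\begin{lem}\label{lem:kernel}
The integral $Z(\Omega)$ converges absolutely. If $\phi(wuw^{-1}g)=1_\Omega(u)\bv$ for all $u\in U$, then $\langle\bv,A\phi(g)\rangle=Z(\Omega)$.
\end{lem}
\begin{proof}
Such a pair $(\phi,g)$ exists for every $\Omega$. On the open cell $Pw^{-1}U$, define
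$$\Phi(u'mw^{-1}u)=\Delta^{1/2}(m)\sigma_{-s}(m)\bv,\qquad \Psi(x)=\langle\Phi(x),\phi(xg)\rangle.$$
Then $\Psi(px)=\Delta(p)\Psi(x)$ for $p\in P$. By the invariance of integration over $P\backslash\mathcal G$, the integral $\int_U\Psi(w^{-1}ux)\,du$ does not depend on $x\in\mathcal G$, and the same holds for $|\Psi|$. For $x=1$ it converges absolutely to $\langle\bv,A\phi(g)\rangle$. For $x=w^{-1}$ the integrand equals $\Psi(wuw^{-1})$. By (\ref{eq:bruhat}) we have $wuw^{-1}\in Um(u)w^{-1}U$, so this integrand is $1_\Omega(u)\kappa(u)$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $s>0$. The representation $I(s,\tilde\pi_i,\pi)$ is reducible if
\begin{equation}\label{eq:criterion}
Z(U_1)\,Z(U_2)=\tl_i(\eta)\vol(U_1)\vol(U_2).
\end{equation}
\end{prop}
\begin{proof}
Let $\phi_1$ and $\phi_2$ be the $(\mathcal K,\theta)$-eigenvectors supported on $P\mathcal K=P(K\cap\bar U)$ and on $Pw\mathcal K=PwU_2$ respectively, with $\phi_1(1)=\phi_2(w)=\bv$. They are well defined by the factorization of $\mathcal K$, and they are linearly independent. For $u\in U$ we have
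$$\phi_1(wuw^{-1})=\phi_1(w^{-1}uw)=1_{U_1}(u)\bv,\qquad \phi_2(wu)=\tl_i(\eta)\,\phi_2(w^{-1}u)=1_{U_2}(u)\bv.$$
Using Lemma \ref{lem:kernel} on the diagonal and the definition of $A$ off it, we get
$$\begin{pmatrix}\langle\bv,A\phi_1(1)\rangle&\langle\bv,A\phi_2(1)\rangle\\ \langle\bv,A\phi_1(w)\rangle&\langle\bv,A\phi_2(w)\rangle\end{pmatrix}
=\begin{pmatrix}Z(U_1)&\tl_i(\eta)\vol(U_2)\\ \vol(U_1)&Z(U_2)\end{pmatrix}.$$
By (\ref{eq:criterion}) this matrix is singular. So there is a non-zero combination $\phi$ of $\phi_1$ and $\phi_2$ such that $A\phi(1)$ and $A\phi(w)$ are orthogonal to $\bv$. These two values are $(K\cap M,\theta)$-eigenvectors of $\sigma$, so they are zero. Therefore $A\phi$ vanishes on $P\mathcal K\cup Pw\mathcal K$, and $A\phi=0$ by Lemma \ref{lem:support}(iii). Since $A\phi_1\neq0$, the kernel of $A$ is a proper non-zero subrepresentation.
\end{proof}

\section{Main calculations}

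To prove Theorem \ref{thm:main}, it remains to verify (\ref{eq:criterion}) at $s=1$.

\subsection{The case \texorpdfstring{$i\neq o$}{i different from o}}\label{sec:nonnull}

Write $q=q_i$ and $c=\tl_i(-2)\lambda(\omega_i)\in\{\pm1\}$. Let $U(r,r')$ be the set of $u(X,Y)\in U$ with $X\in\fP^r$ and $Y\in\fP^{r'}$. In the present case $w$ preserves the norm and commutes with $B$. In particular $U_1=U(1,1)$, and we normalize $\vol(U_1)=1$. We integrate $\kappa$ along the chain
$$U_1\subset U_2\subset U(0,0)\subset U(0,-1),$$
and then use the fact that its two ends are conjugate.

\paragraph{Step 1: $\vol(U_2)=q$ and $Z(U_2)=Z(U_1)+(q-1)c$.}
By Lemma \ref{lem:schur}(i) and the relation $Y+Y^*+XX^*=0$, the cosets in $U_2/U_1$ are represented by
$$u_t=u(t\mathbf 1_i,-t^2/2),\qquad t\in\bmu_{E_i}\cup\{0\}.$$
Let $t\neq0$. Then $1+X^*Y^{-1}X=\omega_i$, so $\kappa(u_t)=\tl_i(-t^2/2)\lambda(\omega_i)=c$. The factor $\bar u$ of $wu_t$ in (\ref{eq:bruhat}) lies in $\fP^0$ and commutes with $B$, so it normalizes $(K,\theta)$. For $k\in U_1$ we therefore have $\bar uk\bar u^{-1}\in Uk_M\bar U$, where $k_M\in K\cap M$ and $\theta(k_M)=\theta(k)=1$. Then $m(u_tk)=m(u_t)k_M$, so $\kappa=c$ on the whole coset $u_tU_1$.

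\paragraph{Step 2: $Z(U(0,0))=Z(U_2)$.}
Let $u_0\in U(0,0)\smallsetminus U_2$ and $g=wu_0^{-1}w^{-1}$. By Lemma \ref{lem:support}(ii), the space $u_0L_+$ is not good, and so neither is $wu_0L_+=g^{-1}L_-$. Lemmas \ref{lem:kernel} and \ref{lem:support}(i) give $Z(U_1u_0)=\langle\bv,A\phi_1(g)\rangle=0$.

\paragraph{Step 3: $Z(U(0,-1))=Z(U(0,0))+(q-1)c\,q^s$.}
We first show that
\begin{equation}\label{eq:volume}
\vol U(0,0)=q^{\rho+(N-1)/2}.
\end{equation}
In $\End(V_i)$, the algebra $\fP^0/\fP^1$ is a product of $e$ matrix algebras of size $f_i$ over $\mathbb F$, indexed by the values $r$ of $\nu$ modulo $e$. The involution $*$ exchanges the factors $r$ and $-r$. By Lemma \ref{lem:schur}(ii), it fixes no factor in the symplectic case. In the orthogonal case it fixes two, and on these it is the adjoint for a symmetric form. The skew part thus has $\mathbb F$-dimension $ef_i^2/2$ or $ef_i^2/2-f_i$ respectively, so it has $q^{(\dim L-\epsilon-1)/2}$ elements. Multiplying by $\#\mathfrak X=q^N$ gives (\ref{eq:volume}).

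Now let $u(X,Y)\in U(0,-1)\smallsetminus U(0,0)$. Then $\kappa$ vanishes unless $Y\in\tJ_i$, that is, unless
$$Y=a^{-1}+Y_0\qquad\text{with }a\in\varpi_i\bmu_{E_i}\text{ and }Y_0\in\fP^0.$$
Fix $a$. Since $a$ is skew, $u(X,Y_0)$ ranges over $U(0,0)$. Since $a\beta_i$ is self-adjoint,
$$2\tr(a\beta_iY_0)=\tr\bigl(a\beta_i(Y_0+Y_0^*)\bigr)=-\tr(a\beta_iXX^*).$$
Together with $Y^{-1}\equiv a\bmod\fP^2$, this gives
$$\tl_i(Y)=\tl_i(a)^{-1}\psi\bigl(-\tr(a\beta_iXX^*)\bigr),\qquad \lambda(1+X^*Y^{-1}X)=\psi\bigl(\tr(aX\beta X^*)\bigr).$$
Hence $\kappa(u(X,Y))=q^{s-\rho}\,\tl_i(a)^{-1}\psi(\mathbf q_a(X))$. By (\ref{eq:gauss}), (\ref{eq:alla}) and (\ref{eq:volume}), each of the $q-1$ values of $a$ contributes
$$q^{s-\rho}\,\tl_i(a)^{-1}\cdot q^{-(N-1)/2}\,\mathfrak n_z(a)\cdot\vol U(0,0)=c\,q^s.$$

\paragraph{Step 4: homogeneity.}
Conjugation by $m(\beta_i,1)$ sends $u(X,Y)$ to $u(\beta_iX,\beta_iY\beta_i^*)$ and maps $U_1$ onto $U(0,-1)$. It multiplies the measure by $q^{2\rho}$. It leaves $X^*Y^{-1}X$ unchanged, so by (\ref{eq:selfdual}) it multiplies $\kappa$ by $q^{2(s-\rho)}$. Combining this with Steps 1--3, we find
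$$q^{2s}Z(U_1)=Z(U(0,-1))=Z(U_1)+(q-1)c\,(1+q^s),$$
and therefore
$$Z(U_1)=c\,\frac{q-1}{q^s-1}.$$
At $s=1$ we get $Z(U_1)=c$, and $Z(U_2)=qc$ by Step 1. Their product is $q=\vol(U_1)\vol(U_2)$, which is (\ref{eq:criterion}).

\subsection{The case \texorpdfstring{$i=o$}{i=o}}

Here $G$ is symplectic and $N$ is even. We use the following properties of the Weil index $\gamma$; see \cite{Wei} and \cite[Appendix]{Rao}. Let $Q$ be a non-degenerate quadratic form on $V$. Take dual lattices and the self-dual measure with respect to the pairing $\psi(Q(x+y)-Q(x)-Q(y))$. If $\mathcal L$ is a lattice and $\psi\circ Q$ is trivial on its dual, then
\begin{equation}\label{eq:weil}
\int_{\mathcal L}\psi(Q(x))\,dx=\gamma(Q).
\end{equation}
Moreover $\gamma(Q)\gamma(-Q)=1$, and $\gamma(aQ)=(a,(-1)^{N/2}\det Q)_F\,\gamma(Q)$ for $a\in F^\times$.

We take $Q(x)=h(\beta x,x)$, with its self-dual measure $dx$. The determinant of an alternating form is a square, so $\det Q\equiv\det\beta$ modulo squares. Thus
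$$\gamma(aQ)=\tilde\pi_o(a)\gamma(Q),\qquad\gamma(Q)^2=\tilde\pi_o(-1).$$

The elements of $U$ are the $u(X,Y)$ with $X=h(\cdot,x)$, where $x\in V$ and $Y\in F$ are arbitrary. We use the measure $dx\,dY$, and we have $\rho=N/2+1$. There is no non-zero module map $\gr V\to\gr L_-$, and a non-zero map $L_+\to L_-$ has odd norm. Hence $U_2=K\cap U$. From the definition of the norm on $W$ we read off
\begin{equation}\label{eq:U12}
U_1=\{x\in V_{\geq3/2},\ Y\in\mathfrak p\},\qquad U_2=\{x\in V_{\geq1/2},\ Y\in\mathfrak o\}.
\end{equation}

The map $X^*Y^{-1}X=Y^{-1}h(\cdot,x)x$ has norm $2\nu(x)-\val Y$, which is odd by Lemma \ref{lem:schur}(ii). If this norm is negative, then $1+X^*Y^{-1}X\notin\mathcal J$. If it is positive, then $1+X^*Y^{-1}X\in G_{0+}$. So
$$\kappa(u(X,Y))=|Y|^{s-1-N/2}\,\tilde\pi_o(Y)\,\psi(Q(x)/Y)\,1_{V_{\geq r}}(x),\qquad r=\tfrac12(\val Y+1).$$
On the support of $\kappa$, the conditions on $x$ in (\ref{eq:U12}) follow from those on $Y$.

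For the form $Q/Y$, the self-dual measure is $|Y|^{-N/2}dx$. The dual of $V_{\geq r}$ is $V_{\geq r+1}$, on which $\psi(Q/Y)$ is trivial. By (\ref{eq:weil}),
$$\int_V\kappa(u(X,Y))\,dx=|Y|^{s-1}\,\tilde\pi_o(Y)\,\gamma(Q/Y)=|Y|^{s-1}\gamma(Q).$$
At $s=1$ we get $Z(U_1)=\gamma(Q)\vol(\mathfrak p)$ and $Z(U_2)=\gamma(Q)\vol(\mathfrak o)$. The lattices $V_{\geq1/2}$ and $V_{\geq3/2}$ are dual for $Q$, so the product of their volumes is $1$. Therefore
$$Z(U_1)Z(U_2)=\gamma(Q)^2\vol(\mathfrak p)\vol(\mathfrak o)=\tilde\pi_o(-1)\vol(U_1)\vol(U_2).$$
This is (\ref{eq:criterion}), and the proof of Theorem \ref{thm:main} is complete.\qed

\end{document}
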